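\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\one}{{\boldsymbol 1}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{On the holomorphy and the $p$-adic approximation of
Siegel--Eisenstein series of level $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"ocherer, Gunji and Kikuta proved that the Siegel--Eisenstein series of
degree $n$, level $p$, quadratic character and $U(p)$-eigenvalue $1$ is
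holomorphic in every positive weight $k$, and that for $n\le 2k-1$ it is a
$p$-adic limit of Eisenstein series of level $1$.
We give a shorter proof, including the formula for the Fourier coefficients.
It uses neither an explicit functional equation nor confluent hypergeometric
functions, and it treats all characters mod $p$ together.
The limit formula is obtained for $n\le 2k+1$.
\end{abstract}

\section{Introduction}

Serre \cite{Se} showed that certain $p$-adic limits of elliptic Eisenstein
series of level $1$ are classical modular forms of level $p$.
For higher degree $n$, such limits were expressed by genus theta series in
\cite{Kat-Na,Bo-Ki1,Bo-Ki2}.
B\"ocherer, Gunji and Kikuta \cite{BGK} then identified them directly with the
value at $s=k/2$ of a real analytic Eisenstein series
$E^{n,(0)}_{k,\psi}(Z,s)$.
The main difficulty is to show that this value exists and is holomorphic in
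$Z$, since $s=k/2$ may lie far outside the domain of convergence.
Their proof combines Gunji's explicit functional equation \cite{Gu} with
Shimura's formulas \cite{Shi1} for confluent hypergeometric functions of
arbitrary rank and signature, and then analyses the resulting gamma factors.

The aim of this paper is to prove the theorems of \cite{BGK} without these two
tools. We keep the starting point of \cite{BGK}, the reflection
$s\mapsto\frac{n+1}{2}-s$, and its last step, a comparison of Fourier
coefficients by means of $p$-adic $L$-functions.
The analysis between them is replaced by three observations.
First, the factor in the functional equation need not be known, because we can
divide the reflected series by the scalar in its constant term.
Second, after this division the Fourier coefficients do not depend on the
degree, so only nonsingular matrices have to be considered.
Third, for a nonsingular matrix it suffices to know the archimedean factor as
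a distribution. As such it is the Fourier transform of a function of
polynomial growth, so its continuation in $s$ is automatic, and a Gaussian
integral gives what we need at $s=k/2$.

Apart from classical integrals, we quote the general theory of Eisenstein
series, two standard identities for Siegel series, the Fourier coefficients in
level $1$, and basic properties of the Kubota--Leopoldt $L$-function.
All of these also underlie \cite{BGK}.
Theorem \ref{thm:main} below gives \cite[Theorems 2.1, 2.3, 2.4]{BGK}, with one
constant corrected (Remark \ref{rem:const}), and \S\ref{sec:classical} gives
\cite[Theorems 4.1, 4.3]{BGK} in a larger range (see Remark \ref{rem:comp}).

\paragraph{Notation}
Throughout, $p$ is an odd prime, $n$ and $k$ are positive integers, and
$\kappa=(n+1)/2$. The letter $q$ runs over all primes.
We put $\e(M)=e^{2\pi i\Tr M}$ and $M[N]={}^tNMN$.
Points of the Siegel upper half space $\hh_n$ are written $Z=X+iY$.
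The lower blocks of $\gamma\in\Gamma_n=\mathrm{Sp}_n(\Z)$ are $C=C_\gamma$ and
$D=D_\gamma$. The conditions $C=0$ and $C\equiv0\bmod p$ define the subgroups
$\Gamma_\infty$ and $\Gamma_0^{(n)}(p)$.
We fix a Dirichlet character $\psi$ mod $p$ with $\psi(-1)=(-1)^k$, and
$M_k(\Gamma_0^{(n)}(p),\psi)$ is the usual space of holomorphic modular forms.

The trivial characters mod $1$ and mod $p$ are $\one$ and $\one_p$, and
$\chi_p$ is the Legendre symbol. We call $\psi$ \emph{quadratic} if it is
$\one_p$ or $\chi_p$. Characters are multiplied as functions on $\Z$.
In particular, $L(s,\chi\psi)$ \emph{never has an Euler factor at $p$}.

Let $\Lambda_n$ be the set of half-integral symmetric matrices of size $n$.
For $T\in\Lambda_n$ we always denote the rank by $r$ and write
$T=\diag(T_1,0)[U]$ with $T_1\in\Lambda_r$ and $U\in\mathrm{GL}_n(\Z)$.
For even $r$, let $\chi_T$ be the primitive character belonging to
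$\Q(\sqrt{(-1)^{r/2}\det T_1})$, with $\chi_T=\one$ if $r=0$.

\section{Construction of the holomorphic Eisenstein series}
\label{sec:Eisen}

\subsection{The $U(p)$-eigenfunction and its Fourier expansion}

The Siegel--Eisenstein series of level $p$, weight $k$ and character $\psi$
are the series
\[
\det(Y)^{s-k/2}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_n}
\epsilon(\gamma)\det(CZ+D)^{-k}|\det(CZ+D)|^{k-2s}\qquad(\re s>\kappa),
\]
where $\epsilon(\gamma_1\gamma\gamma_2)
=\overline\psi(\det D_{\gamma_1}\det D_{\gamma_2})\epsilon(\gamma)$ for
$\gamma_1\in\Gamma_\infty$ and $\gamma_2\in\Gamma_0^{(n)}(p)$.
The choice $\epsilon(\gamma)=\psi(\det C)$ gives the series
$E^{n,(n)}_{k,\psi}(Z,s)$.
From the general theory (\cite{La}, or \cite[\S2.3]{Be-La}) we use the
following fact.
\begin{itemize}
\item[(L)] These series continue to meromorphic functions of $s\in\C$ with
values in $C^\infty(\hh_n)$. Their span $\mathcal E$ over the field of
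meromorphic functions of $s$ is stable under $s\mapsto\kappa-s$.
\end{itemize}
The operator $U(p)$ sends $\sum_T b(T,Y)\e(TX)$ to
$\sum_T b(pT,p^{-1}Y)\e(TX)$.
For quadratic $\psi$, the series $E^{n,(0)}_{k,\psi}(Z,s)$ is by definition
the element of $\mathcal E$ with $U(p)$-eigenvalue $p^{n(k/2-s)}$ and constant
term $\det(Y)^{s-k/2}$. There is only one, because the eigenvalues of $U(p)$
on $\mathcal E$ are simple \cite[Corollary 2.5]{Gu}.

For $X,H\in\Sym_n(\R)$, $T\in\Lambda_n$ and $\re s<0$, we put
\begin{gather*}
\phi_{n,s}(X)=\det(1-iX)^{-k}\det(1+X^2)^{s+k/2-\kappa},\\
\widehat\phi_{n,s}(H)=\int_{\Sym_n(\R)}\phi_{n,s}(X)\e(-HX)\,dX,\\
S(T,s)=\sum_{R\in\Sym_n(\Q/\Z)}\psi(\mu(R))\mu(R)^{2s-n-1}\e(TR).
\end{gather*}
Here $dX=\prod_{i\le j}dx_{ij}$, and $\mu(R)=|\det C|$ if $R=C^{-1}D$ with a
coprime symmetric pair $(C,D)$.
Write $Y=g\,{}^tg$ with $g\in\mathrm{GL}_n(\R)$.
We index the terms of $E^{n,(n)}_{k,\psi}$ by $R=C^{-1}D$, unfold the Fourier
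integrals and substitute $X\mapsto gX\,{}^tg$. This gives
\[
E^{n,(n)}_{k,\psi}(Z,\kappa-s)=i^{-nk}\det(Y)^{s-k/2}
\sum_{T\in\Lambda_n}S(T,s)\,\widehat\phi_{n,s}(T[g])\,\e(TX).
\]
Multiplication by $p$ permutes the classes $R$ with $p\nmid\mu(R)$ and
preserves their $\mu(R)$, so $S(pT,s)=S(T,s)$.
Also $(pT)[p^{-1/2}g]=T[g]$.
Hence this function has $U(p)$-eigenvalue $p^{n(k/2-s)}$, and it lies in
$\mathcal E$ by (L).
The functions $S(0_n,s)$ and $I_n(s):=\widehat\phi_{n,s}(0)$ are meromorphic
and not identically zero, by \eqref{eq:zero} and Lemma \ref{lem:Hua} below.
Therefore
\begin{equation}\label{eq:reflect}
E^{n,(0)}_{k,\psi}(Z,s)
=\frac{i^{nk}}{S(0_n,s)I_n(s)}\,E^{n,(n)}_{k,\psi}(Z,\kappa-s).
\end{equation}
For nonquadratic $\psi$ we take \eqref{eq:reflect} as the definition of
$E^{n,(0)}_{k,\psi}$. In both cases
$E^{n,(0)}_{k,\psi}(Z,s)=\det(Y)^{s-k/2}\sum_TB(T,Y,s)\e(TX)$, where for
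$\re s<0$
\begin{equation}\label{eq:B}
B(T,Y,s)=\frac{S(T,s)}{S(0_n,s)}\,W_s(T[g]),\qquad
W_s:=\frac{\widehat\phi_{n,s}}{I_n(s)}.
\end{equation}

We have $S(T,s)=\prod_qS_q(T,\psi(q)q^{2s-n-1})$, where
$S_q(T,t)=\sum_R t^{\ord_q\mu(R)}\e(TR)$, summed over
$R\in\Sym_n(\Z[1/q]/\Z)$, is the local Siegel series.
It depends only on the $\mathrm{GL}_n(\Z)$-class of $T$, and it satisfies
(\cite{Ki}, \cite[Theorem 13.6]{Shi2})
\begin{align}
S_q(\diag(T',0),t)&=\frac{(1-t)(1+qt)}{1-q^{n+1}t^2}\,S_q(T',qt)
\qquad(T'\in\Lambda_{n-1}),\label{eq:K1}\\
S_q(T_1,t)&=\frac{(1-t)\prod_{j=1}^{[r/2]}(1-q^{2j}t^2)}
{\{1-\chi_T(q)q^{r/2}t\}}\,F_q(T_1,t).\label{eq:K2}
\end{align}
Here and in \eqref{eq:A}, the factor in braces is omitted when $r$ is odd.
The $F_q(T_1,t)$ are polynomials in $1+t\Z[t]$, equal to $1$ for almost all
$q$. For the empty matrix, $S_q=F_q=1$.
For $\varphi=\psi$ or $\varphi=\one$ we define
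\begin{equation}\label{eq:A}
A_T(s,\varphi)=\frac{\{L(1+r/2-s,\chi_T\varphi)\}}
{L(1-s,\varphi)\prod_{j=1}^{[r/2]}L(1+2j-2s,\varphi^2)}
\prod_qF_q(T_1,\varphi(q)q^{s-r-1}).
\end{equation}

\begin{Thm}\label{thm:main}
Assume that $\psi$ is quadratic or that $n<2k$.
Then $E^{n,(0)}_{k,\psi}(Z,s)$ is regular at $s=k/2$, and
\begin{equation}\label{eq:main}
E^{n,(0)}_{k,\psi}(Z,k/2)
=\sum_{0\le T\in\Lambda_n}2^{[(r+1)/2]}A_T(k,\psi)\,\e(TZ).
\end{equation}
This function belongs to $M_k(\Gamma_0^{(n)}(p),\psi)$, has constant term $1$,
and is fixed by $U(p)$.
\end{Thm}

We keep this assumption for the rest of the section, and consider the two
factors of \eqref{eq:B} in turn.

\subsection{The arithmetic factor}

\begin{Lem}\label{lem:arith}
We have $S(T,s)/S(0_n,s)=A_T(2s,\psi)$, and this function is regular at
$s=k/2$. Its value $A_T(k,\psi)$ is zero if $r>2k$, and also if $r$ is even
and $\det T_1<0$.
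\end{Lem}

\begin{proof}
By \eqref{eq:K1} we have $S(T,s)/S(0_n,s)=S(T_1,s)/S(0_r,s)$ and
\begin{equation}\label{eq:zero}
S_q(0_r,t)=\frac{1-t}{1-q^rt}\prod_{j=1}^{r}\frac{1-q^{2j}t^2}{1-q^{r+j}t^2}
=\frac{1-t}{1-q^rt}\prod_{j=1}^{[r/2]}\frac{1-q^{2j}t^2}{1-q^{2r+1-2j}t^2}.
\end{equation}
Dividing \eqref{eq:K2} by \eqref{eq:zero} and putting $t=\psi(q)q^{2s-r-1}$,
we get the Euler factor of $A_T(2s,\psi)$ at $q$.

Now consider \eqref{eq:A} with $\varphi=\psi$ at $s=k$.
No factor of the denominator vanishes, since $\psi(-1)=(-1)^k$ and $\psi^2$ is
even. The numerator has a pole only if $r=2k$ and $\chi_T\psi=\one_p$, and
this pole is simple.
If $r\ge2k$, then $\psi^2=\one_p$, and the factor with $j=k$ in the
denominator has a simple pole.
Thus $A_T(k,\psi)$ is finite, and for $r\ge2k$ it vanishes unless $r=2k$ and
$\chi_T\psi=\one_p$.

Finally, let $r\le 2k$ be even and $\det T_1<0$. With $l=k-r/2$ we have
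$\chi_T\psi(-1)=-(-1)^l$. For $l=0$ this excludes $\chi_T\psi=\one_p$.
For $l\ge1$ it gives a trivial zero $L(1-l,\chi_T\psi)=0$.
This includes the case $L(0,\one_p)=(1-p^0)\zeta(0)$.
\end{proof}

\subsection{The archimedean factor}

The substitution in the next proof is Hua's method of integrating out one row
and column (\cite[Chapter II]{Hua}; see also \cite[\S2.4]{Ne}).
We put $\widehat\phi_{0,s}=1$.

\begin{Lem}\label{lem:Hua}
For $\re s<0$ and $H'\in\Sym_{n-1}(\R)$ we have
$\widehat\phi_{n,s}(\diag(H',0))=c_n(s)\,\widehat\phi_{n-1,s}(H')$, where
\[
c_n(s)=\frac{2^{2s+1-n}\,\pi^{\kappa}\,\Gamma(\kappa-2s)}
{\Gamma(\kappa-s+k/2)\,\Gamma(\kappa-s-k/2)}.
\]
In particular, $I_n(s)=c_1(s)\cdots c_n(s)$.
\end{Lem}

\begin{proof}
Write $X=\left(\begin{smallmatrix}X'&x\\ {}^tx&u\end{smallmatrix}\right)$ and
substitute $x=(1+X'^2)^{1/2}y$, $u=X'[y]+(1+|y|^2)v$. Then
\begin{align*}
\det(1-iX)&=\det(1-iX')\bigl(1-iu+(1-iX')^{-1}[x]\bigr)\\
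&=\det(1-iX')(1+|y|^2)(1-iv),
\end{align*}
and $dx\,du=\det(1+X'^2)^{1/2}(1+|y|^2)\,dy\,dv$.
Since $\det(1+X^2)=|\det(1-iX)|^2$, the integral of $\phi_{n,s}(X)$ over $x$
and $u$ is
\[
\phi_{n-1,s}(X')\int_{\R^{n-1}}\frac{dy}{(1+|y|^2)^{n-2s}}
\int_\R\frac{dv}{(1-iv)^{\kappa-s+k/2}(1+iv)^{\kappa-s-k/2}}.
\]
The first integral is $\pi^{\kappa-1}\Gamma(\kappa-2s)/\Gamma(n-2s)$.
For the second we use Cauchy's formula
$\int_\R(1-iv)^{-a}(1+iv)^{-b}dv
=2^{2-a-b}\pi\,\Gamma(a+b-1)/(\Gamma(a)\Gamma(b))$.
\end{proof}

As $s\to k/2$, the quotient $\Gamma(\kappa-2s)/\Gamma(\kappa-s-k/2)$ tends to
$1/2$ if $n$ is odd and less than $2k$, and to $1$ otherwise.
Hence $I_n(k/2)$ is finite and nonzero for every $n$, and for $n\le2k$
\begin{equation}\label{eq:I}
I_n(k/2)=2^{n(k-\kappa)-[(n+1)/2]}\rho_n,\qquad
\rho_n:=\prod_{j=1}^n\frac{2\pi^{(j+1)/2}}{\Gamma((j+1)/2)}.
\end{equation}

The function $\phi_{n,s}(X)$ is entire in $s$ and has polynomial growth in
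$X$, locally uniformly in $s$. So its Fourier transform is an entire family of
tempered distributions. Consequently \emph{$W_s$ is a meromorphic family of
distributions on $\Sym_n(\R)$ which is regular at $s=k/2$.}
Its value there is found by an elementary case of the calculus of Riesz
distributions (cf.\ \cite[Chapter VII]{Fa-Ko}), which we carry out directly.

\begin{Lem}\label{lem:W}
Let $n\le2k$. Put $d=0$ if $n$ is odd and $d=1$ if $n$ is even.
Then $W_{k/2}(H)=2^{[(n+1)/2]}e^{-2\pi\Tr H}$ on the cone $H>0$, and
$W_{k/2}$ vanishes on the open set of all $H$ with more than $d$ negative
eigenvalues.
\end{Lem}

\begin{proof}
The number $l=k-\kappa+d/2$ is a nonnegative integer, and
\[
\phi_{n,k/2}(X)=\det(1+iX)^l f(X),\qquad
f(X)=\det(1-iX)^{-\kappa}\det(1+iX)^{-d/2},
\]
with the branches equal to $1$ at $X=0$.
Siegel's gamma integral and the Gaussian integral read
\begin{align*}
\det(1-iX)^{-\kappa}&=\rho_n\int_{P>0}e^{-2\pi\Tr P}\,\e(PX)\,dP,\\
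\det(1+iX)^{-d/2}&=\int_{\R^{n\times d}}e^{-\pi|V|^2}\,
\e(-\tfrac12V\,{}^tVX)\,dV.
\end{align*}
Here $dP=2^{n(n-1)/2}\prod_{i\le j}dp_{ij}$ is the measure dual to $dX$, and
$\R^{n\times0}$ is a point of mass $1$.
Multiplying these formulas and putting $H=P-\frac12V\,{}^tV$, we see that the
Fourier transform of $f$ is
\[
\widehat f(H)=\rho_n\,e^{-2\pi\Tr H}\int_{2H+V\,{}^tV>0}e^{-2\pi|V|^2}\,dV.
\]
If $H$ has more than $d$ negative eigenvalues, the domain of integration is
empty, because $V\,{}^tV$ has rank at most $d$.
If $H>0$, the domain is all of $\R^{n\times d}$ and the integral is
$2^{-nd/2}$.

Now $\widehat\phi_{n,k/2}=\mathcal D\widehat f$, where $\mathcal D$ is the
differential operator in $H$ with constant coefficients such that
$\mathcal D\,\e(-HX)=\det(1+iX)^l\e(-HX)$.
It does not enlarge supports. Taking $X=-i1_n$, we see that it multiplies
$e^{-2\pi\Tr H}$ by $2^{nl}$.
Thus $\widehat\phi_{n,k/2}(H)=2^{n(k-\kappa)}\rho_ne^{-2\pi\Tr H}$ on $H>0$,
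and we divide by \eqref{eq:I}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We claim that each $B(T,Y,s)$ is regular at $s=k/2$, and that
\begin{equation}\label{eq:claim}
B(T,Y,k/2)=\begin{cases}
2^{[(r+1)/2]}A_T(k,\psi)\,e^{-2\pi\Tr(TY)}&\text{if $T\ge0$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
This is clear for $T=0$. For $T\neq0$ we first reduce to the nonsingular case.
The function $\phi_{n,s}$ is invariant under orthogonal conjugation.
By Lemma \ref{lem:Hua}, for $\re s<0$ the number $W_s(H)$ therefore depends
only on the nonzero eigenvalues of $H$, and not on its size.
The nonzero eigenvalues of $T[g]$ are those of $T_1Y_1$, where $Y_1$ is the
upper left $r\times r$ block of $Y[{}^tU]$.
By \eqref{eq:B} and Lemma \ref{lem:arith}, $B(T,Y,s)$ thus equals the
coefficient $B(T_1,Y_1,s)$ of the series of degree $r$.
Since also $\Tr(TY)=\Tr(T_1Y_1)$, we may assume $r=n$.

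The map $g\mapsto T[g]$ from $\mathrm{GL}_n(\R)$ to $\Sym_n(\R)$ is then a
submersion. Given $g_0$, choose a smooth section $H\mapsto g(H)$ through $g_0$
on a neighborhood $\Omega$ of $T[g_0]$, and put $Y(H)=g(H)\,{}^tg(H)$.
Every $H\in\Omega$ has the signature of $T$, and $\Tr H=\Tr(TY(H))$.
For $\re s<0$ we have
\[
B(T,Y(H),s)=A_T(2s,\psi)\,W_s(H)\qquad(H\in\Omega).
\]
By (L), the left side is a meromorphic family of continuous functions of $H$.
So the identity continues to all $s$ as an identity of distributions on
$\Omega$. Its right side is regular at $s=k/2$.
A continuous function is determined by the distribution it defines.
Hence the Laurent coefficients of negative index on the left vanish, and
$B(T,Y(H),k/2)=A_T(k,\psi)W_{k/2}(H)$ on $\Omega$.

If $A_T(k,\psi)=0$, this proves \eqref{eq:claim}.
Otherwise Lemma \ref{lem:arith} shows that $n\le2k$, and that $\det T>0$ if
$n$ is even. So either $T>0$ or $T$ has more than $d$ negative eigenvalues, and
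\eqref{eq:claim} follows from Lemma \ref{lem:W}.

By the claim, all Fourier coefficients of the polar part of
$E^{n,(0)}_{k,\psi}(Z,s)$ at $s=k/2$ vanish, so there is no pole.
The value is a smooth function with the Fourier expansion \eqref{eq:main},
hence it is holomorphic.
The transformation law and the $U(p)$-relation persist under continuation, and
the eigenvalue $p^{n(k/2-s)}$ becomes $1$.
Holomorphy at the cusps is an issue only for $n=1$, where it follows from the
polynomial growth of the coefficients
$2L(1-k,\psi)^{-1}\sum_{a\mid T}\psi(a)a^{k-1}$. \qed

\begin{Rem}\label{rem:const}
For $r<2k$, the coefficient in \eqref{eq:main} is found by putting $s=k$ in
each factor of \eqref{eq:A}. For $r\ge2k$ it is zero unless $r=2k$ and
$\chi_T\psi=\one_p$. In that case $L(1+x,\one_p)/L(1+2x,\one_p)\to2$ as
$x=k-s\to0$, so the coefficient is
\[
\frac{2^{k+1}}{L(1-k,\psi)\prod_{j=1}^{k-1}L(1+2j-2k,\one_p)}
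\prod_{q\ne p}F_q(T_1,\psi(q)q^{-k-1}).
\]
These are the formulas of \cite[Theorems 2.3, 2.4]{BGK}, except that the last
one is printed there with $2^k$ in place of $2^{k+1}$.
For $k=2$ and $\psi=\one_p$ our constant is $1152/(p-1)^2$, in agreement with
\cite[Theorem 3.3]{Kat-Na}.
\end{Rem}

\section{$p$-Adic limits of the Fourier coefficients}

For even $l>n+1$, the Siegel--Eisenstein series of level $1$, weight $l$ and
constant term $1$ has the expansion
\begin{equation}\label{eq:level1}
E^n_l(Z)=\sum_{0\le T\in\Lambda_n}2^{[(r+1)/2]}A_T(l,\one)\,\e(TZ).
\end{equation}
See \cite{Kat} and \cite[Proposition 3.1]{Kat-Na} for $T>0$; the other
coefficients follow by the Siegel $\Phi$-operator.

We regard $\Q(\mu_{p-1})$ as a subfield of $\Q_p$ by a fixed embedding.
Then $\psi=\omega^\alpha$ for some integer $\alpha$, where $\omega$ is the
Teichm\"uller character. Let $k_m$ be even integers such that
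\begin{equation}\label{eq:km}
k_m\to\infty\ \text{ in }\R,\qquad
k_m\to(k,k+\alpha)\ \text{ in }\Z_p\times\Z/(p-1)\Z.
\end{equation}
For $r<2k$, the following proof is essentially that of
\cite[Proposition 3.1]{BGK}. The argument for $r=2k$ appears for $k=2$ in
\cite{Kat-Na}.

\begin{Prop}\label{prop:limit}
Assume that $n<2k$, or that $\psi$ is quadratic and $n\le2k+1$.
Then $A_T(k_m,\one)\to A_T(k,\psi)$ in $\Q_p$, uniformly in
$0\le T\in\Lambda_n$.
\end{Prop}

\begin{proof}
Let $\theta$ be an even primitive character whose conductor is not divisible
by $p^2$. We recall from \cite[Theorems 5.11, 5.12]{Wa} that the
Kubota--Leopoldt function satisfies $L_p(1-l,\theta)=L(1-l,\theta\omega^{-l})$
for all integers $l\ge1$, with no Euler factor at $p$ on the right.
For $\theta\neq\one$, it is given on $\Z_p$ by a power series in $s-1$ with
integral coefficients. For $\theta=\one$, it is analytic apart from a simple
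pole at $s=1$.

We may fix the rank $r\ge1$. By \eqref{eq:km},
$q^{k_m-r-1}\to\psi(q)q^{k-r-1}$ in $\Z_p$, uniformly in $q$, including $q=p$.
Since $F_q(T_1,t)\in\Z[t]$, the product over $q$ in \eqref{eq:A} converges in
$\Z_p$, uniformly in $T$.

Each $L$-value in $A_T(k_m,\one)$ has the form $L(1+j-hk_m,\chi)$, where
$h\in\{1,2\}$, $\chi\in\{\one,\chi_T\}$ and $\chi(-1)=(-1)^j$.
Let $\theta$ be the primitive character attached to
$\chi\omega^{h(k+\alpha)-j}$. For large $m$,
\[
(1-\chi(p)p^{hk_m-j-1})\,L(1+j-hk_m,\chi)=L_p(1+j-hk_m,\theta),
\]
and the first factor tends to $1$ uniformly.
If $r<2k$, then $j<hk$, and the right side tends to
$L_p(1+j-hk,\theta)=L(1+j-hk,\chi\psi^h)$.
This convergence is bounded and uniform in $\chi$, because the power series
are integral and at most one $\chi$ gives $\theta=\one$.
The denominator of $A_T(k_m,\one)$ is independent of $T$ and has a nonzero
limit. This settles the case $r<2k$.

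If $r=2k$ or $2k+1$, put $x_m=k-k_m$. The denominator now has the further
factor $L_p(1+2x_m,\one)$, which tends to infinity.
So $A_T(k_m,\one)\to0$ uniformly, except when $r=2k$ and $\chi_T\psi=\one_p$.
In that case the numerator contains $L_p(1+x_m,\one)$, and
$L_p(1+x_m,\one)/L_p(1+2x_m,\one)\to2$.
By Remark \ref{rem:const}, the limit is $A_T(k,\psi)$ in each case.
\end{proof}

\section{The $p$-adic limits as modular forms of level $p$}
\label{sec:classical}

A $p$-adic limit of Fourier series means a uniform $p$-adic limit of their
coefficients.

\subsection{Quadratic characters}

\begin{Thm}\label{thm:quad}
Let $(\psi,\alpha)$ be $(\one_p,0)$ or $(\chi_p,\frac{p-1}{2})$.
Assume that $k+\alpha$ is even and that $n\le2k+1$.
Then, for every sequence of even integers $k_m$ satisfying \eqref{eq:km},
\[
\lim_{m\to\infty}E^n_{k_m}=E^{n,(0)}_{k,\psi}(Z,k/2)
\in M_k(\Gamma_0^{(n)}(p),\psi).
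\]
\end{Thm}

\begin{proof}
Apply Proposition \ref{prop:limit} to the expansions \eqref{eq:level1} and
\eqref{eq:main}.
\end{proof}

\begin{Rem}\label{rem:comp}
Theorem \ref{thm:quad} is proved in \cite{BGK} for $n\le2k-1$.
The modularity of the limit is proved in \cite{Bo-Ki2} for $n\le2k+1$ and
$p>2k+1$, and in \cite{Bo-Ki1} for all $n$ when $p>2k+1$ is regular.
Theorem \ref{thm:main} has no restriction on $n$ for quadratic $\psi$.
The bound $n\le2k+1$ comes only from the $p$-adic side. For larger $n$ the
denominators contain $L_p(1+2j,\omega^{-2j})$ with $1\le j\le[n/2]-k$, and the
argument would require these numbers to be nonzero.
\end{Rem}

\subsection{Nonquadratic characters}

For $k>n+1$ the following is \cite[Theorem 4.3]{BGK}.

\begin{Thm}
Let $\psi=\omega^\alpha$ be nonquadratic with $\psi(-1)=(-1)^k$, and let
$n<2k$. Then, for every sequence of even integers $k_m$ satisfying
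\eqref{eq:km}, the series $E^n_{k_m}$ converge $p$-adically to the form
$E^{n,(0)}_{k,\psi}(Z,k/2)\in M_k(\Gamma_0^{(n)}(p),\psi)$.
If $k>n+1$, this form is the Eisenstein series $E^n_{k,\psi}$ of Takemori
\cite{Ta}.
\end{Thm}

\begin{proof}
The first assertion follows from \eqref{eq:level1}, \eqref{eq:main} and
Proposition \ref{prop:limit}. For $k>n+1$, the Fourier expansion of
$E^n_{k,\psi}$ given in \cite[Theorem 1.1]{Ta} is the right side of
\eqref{eq:main}.
\end{proof}

\end{document}
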